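# Globalization of partial actions: a criterion for all monoids, and undecidability from order four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a partial action of an arbitrary monoid on an algebra or a semigroup to be globalizable, when its domains and images are unital ideals. For C\*-algebras the same criterion holds for all closed ideals. For algebras and semigroups, no effective criterion survives without unitality. For a group $G$ acting by isomorphisms between ideals of a finite-dimensional algebra, globalizability is decidable exactly when $|G|\le 3$. For ideals of finite semigroups, it is undecidable for every monoid that has a non-unit $t$ with $t^4\ne t^2$.

## 1. Introduction

Let $M$ be a monoid. Let $X$ be a semigroup, an associative algebra over a field $K$, or a C\*-algebra. Algebras need not have identities, and homomorphisms need not preserve them. For C\*-algebras, homomorphisms are \*-homomorphisms and ideals are closed.

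A *partial action* of $M$ on $X$ (a "strong" one in [H, KK2]) is a family of homomorphisms $\alpha_m:D_m\to X$, defined on subobjects $D_m\subseteq X$, such that $\alpha_1=\mathrm{id}_X$ and, for $x\in D_k$,
$$\alpha_k(x)\in D_m\iff x\in D_{mk},\quad\text{in which case}\quad \alpha_m\alpha_k(x)=\alpha_{mk}(x).\tag{1}$$
Put $I_m=\alpha_m(D_m)$. We call $\alpha$ *ideal* if all $D_m$ and $I_m$ are ideals of $X$. For groups, this is the usual notion of a partial action on an algebra. We call $\alpha$ *unital* if it is ideal and every $D_m$ has an identity element.

As in [KN, KK1, KK2], a *globalization* of $\alpha$ is an action $\beta$ of $M$ by endomorphisms on an object $Y\supseteq X$ of the same kind, with
$$D_m=X\cap\beta_m^{-1}(X),\qquad \alpha_m=\beta_m|_{D_m}.$$
We do not require $X$ to be an ideal of $Y$.

### Known results

Partial actions on sets are always globalizable [MS, H].

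*Groups on algebras.* Dokuchaev and Exel [DE, Theorem 4.5] proved that an ideal partial action of a group on a unital algebra has a globalization containing the algebra as an ideal if and only if the action is unital. There are extensions to $s$-unital rings [DRS] and to varieties of non-associative algebras [DJV], and an analogue for von Neumann algebras [ABF]. Without unitality there can be a purely linear obstruction [Je].

*Groups on semigroups.* Khrypchenko and Novikov [KN, Theorem 6.1] proved that an ideal partial action of a group on a semigroup is globalizable if and only if
$$\alpha_{g^{-1}}(\alpha_g(xy)z)=x\,\alpha_{g^{-1}}(\alpha_g(y)z)\qquad(x,z\in X,\ y\in D_g).\tag{KN}$$

*Monoids.* In general, $\alpha$ is globalizable exactly when its universal global action is a globalization [KN, KK1], but this is not an effective test. Khrypchenko and Klock [KK2] state as their goal a concrete classification, in the spirit of the Dokuchaev–Exel theorem, for monoids acting on algebras. They obtain criteria for ideal partial actions of a group with zero $G^0$ on semigroups, and of the monoid $\{0,1\}$ on algebras.

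### New results

Let $[m,x]$ be the class of $(m,x)$ under the equivalence relation on $M\times X$ generated by $(mk,x)\sim(m,\alpha_k(x))$ for $x\in D_k$. These classes form the set-theoretic globalization. Define a congruence $\equiv_m$ on $X$ as follows.

- For algebras and C\*-algebras, $x\equiv_m y$ means $x-y\in D_m$.
- For semigroups with identity, $x\equiv_m y$ means that $uxv\in D_m\Leftrightarrow uyv\in D_m$ for all $u,v\in X$.

**Theorem A.** *Let $M$ be any monoid. Let $\alpha$ be a unital partial action of $M$ on an algebra or a semigroup, or an ideal partial action on a C\*-algebra. Then $\alpha$ is globalizable if and only if*
$$[m,x]=[m,y]\ \Longrightarrow\ x\equiv_m y\qquad(m\in M,\ x,y\in X).\tag{$\star$}$$

We say that globalizability is *undecidable* for a class of partial actions of a fixed monoid $M$ if the class contains a computable sequence whose globalizable members have a set of indices that is not recursively enumerable. In our sequences, $\alpha_m$ depends only on the block containing $m$ in a fixed finite partition of $M$. Each instance is therefore finite data, even if $M$ is infinite. The algebras and maps are given by integer constants, and the results hold over every field.

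**Theorem B.** *Let $G$ be a group.*

1. *If $|G|\le3$, an ideal partial action of $G$ on an algebra is globalizable if and only if it satisfies* (KN).
2. *If $|G|\ge4$, globalizability is undecidable for ideal partial actions of $G$ on finite-dimensional algebras $A$. This holds even if $A^5=0$ and the action is globalizable both on the vector space $A$ and on the multiplicative semigroup $A$.*

**Theorem C.** *Suppose $M$ has a non-unit $t$ with $t^4\neq t^2$. Then globalizability is undecidable for ideal partial actions of $M$ on finite semigroups, and also on finite-dimensional algebras.*

Theorem C applies to $\mathbb N$ and to the four-element monoid $\{1,t,t^2,0\}$ with $t^3=0$. So the criteria of [KN] and [KK2] have no analogue for these monoids. In particular, no finite list of first-order conditions characterizes globalizability for $\{1,t,t^2,0\}$.

The hypothesis on the images in Theorem A cannot be dropped either.

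**Theorem D.** *Globalizability is undecidable for partial actions of $\mathbb N^2$ on finite-dimensional algebras in which every $D_m$ is an ideal with identity and every $\alpha_m$ is injective.*

**Corollary E.** *Consider ideal partial actions of a monoid $M$.*

1. *If $M$ is cancellative, globalizability on finite semigroups is decidable if and only if $M$ is a group. On finite-dimensional algebras over a computable field, it is decidable if and only if $|M|\le3$.*
2. *If $M$ has at least four units, globalizability on finite-dimensional algebras is undecidable.*

We do not classify the remaining monoids, in which all non-units satisfy $t^4=t^2$.

Globalization is related to embedding amalgams [KN]. Embeddability of finite semigroup and ring amalgams with arbitrary cores is undecidable, by Sapir [S] and Jackson [Ja]. The difficulty in Theorem B is that all intersections must be ideals, a restriction that makes the semigroup problem decidable by (KN). Our reductions use Evans' link between embedding problems and word problems [E], and a two-sided encoding in the spirit of Mihailova [Mi].

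## 2. Cocones

A *cocone* is a family of homomorphisms $\varphi_m:X\to C$ ($m\in M$), with a common target, such that
$$\varphi_{mk}(x)=\varphi_m(\alpha_k(x))\qquad(x\in D_k).$$
The following lemma adapts the function-algebra construction of [DE].

**Lemma 2.1.** *Let $\Phi$ be a set of cocones, with targets $C_\varphi$, such that:*

- (G1) *the maps $\varphi_1$, for $\varphi\in\Phi$, separate the points of $X$;*
- (G2) *if $\varphi_m(x)=\varphi_1(y)$ for all $\varphi\in\Phi$, then $x\in D_m$.*

*Then $\alpha$ has a globalization on $Y=\prod_{\varphi\in\Phi}C_\varphi^M$ (the bounded product for C\*-algebras).*

*Proof.* The formula $(\beta_kf)(\varphi,m)=f(\varphi,mk)$ defines an action on $Y$. The homomorphism $\iota(x)(\varphi,m)=\varphi_m(x)$ is injective by (G1), and $\beta_k\iota=\iota\alpha_k$ on $D_k$. If $\beta_k\iota(x)=\iota(y)$, then evaluating at $m=1$ and using (G2) gives $x\in D_k$. ∎

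## 3. Proof of Theorem A

**Necessity.** In a globalization, $[m,x]=[m,y]$ implies $\beta_m(x)=\beta_m(y)$. For algebras and C\*-algebras we get $\beta_m(x-y)=0\in X$, so $x-y\in D_m$. For semigroups we get $\beta_m(uxv)=\beta_m(uyv)$ for all $u,v$, so $x\equiv_m y$.

For sufficiency, assume $(\star)$.

### 3.1. Algebras and semigroups

Let $1_k$ be the identity of $D_k$. Then $e_k=\alpha_k(1_k)$ is the identity of $I_k$. Both are central idempotents of $X$, and ideals of $D_k$ or $I_k$ are ideals of $X$. Define an endomorphism of $X$ by $\theta_k(x)=\alpha_k(x1_k)$.

By (1),
$$\alpha_k(D_k\cap D_{mk})=I_k\cap D_m.\tag{2}$$
Comparing identities gives $\alpha_k(1_k1_{mk})=e_k1_m$. For $x\in D_k$ we therefore have $\alpha_k(x)1_m=\alpha_k(x1_{mk})$. Applying $\alpha_m$ gives $\theta_m(\alpha_k(x))=\theta_{mk}(x)$. Thus $\theta$ is a cocone, with $\theta_1=\mathrm{id}$.

Next, for $x,y\in D_k$,
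$$x\equiv_{mk}y\iff\alpha_k(x)\equiv_m\alpha_k(y).\tag{3}$$
For algebras this is (1) applied to $x-y$. For semigroups, (1) says that $uxv\in D_{mk}$ if and only if $\theta_k(u)\alpha_k(x)\theta_k(v)\in D_m$. Since $\theta_k(X)=e_kX$ and $e_k$ is the identity of $I_k$, (3) follows.

The main step extends every subdirectly irreducible quotient of $X/{\equiv_m}$ to a cocone. Fix a nontrivial subdirectly irreducible algebra or semigroup $S$ with identity.

*Every central idempotent $e$ of $S$ is the identity or a zero element.* Indeed, the congruence $xe=ye$ and the congruence determined by the ideal $eS$ intersect trivially, so one of them is trivial. In the first case $e=1$, and in the second $eS=\{e\}$.

Let $S^0$ be $S$, with a zero adjoined if it has none. A *point over $m$* is a pair $(m,\pi)$, where $\pi:X\to S$ is a surjective homomorphism constant on $\equiv_m$-classes. Join the points $(mk,\pi')$ and $(m,\pi)$ by a *$k$-edge* if
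$$\pi'(1_k)=1\quad\text{and}\quad\pi'=\pi\alpha_k\text{ on }D_k.$$
In that case $\pi(e_k)=1$ too.

**Step 1.** *A point $(m,\pi)$ with $\pi(e_k)=1$ has a $k$-edge to a point over $mk$.*

Take $\pi'=\pi\theta_k$. Its image is $\pi(e_kX)=S$. It is constant on $\equiv_{mk}$-classes by (3), applied to $x1_k$ and $y1_k$.

**Step 2.** *A point $(mk,\pi')$ with $\pi'(1_k)=1$ has a $k$-edge to a point over $m$.*

Put $\pi(x)=\pi'(d)$, where $d\in D_k$ satisfies $\alpha_k(d)=xe_k$. By (3), this is well defined and constant on $\equiv_m$-classes. It is a homomorphism with $\pi\alpha_k=\pi'$ on $D_k$, and its image is $\pi'(D_k)=S$.

**Step 3.** *A connected component of this graph has at most one point over each element of $M$.*

Fix a point $(m,\pi)$. We claim that for each point $(n,\rho)$ in its component there is an ideal $J$ of $X$ with $\rho(J)=S$ such that
$$\text{for each }x\in J\text{ there is }y\in X\text{ with }[n,x]=[m,y]\text{ and }\rho(x)=\pi(y).\tag{4}$$
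For $(m,\pi)$ itself take $J=X$. Now let $(nk,\rho')$ and $(n,\rho)$ be joined by a $k$-edge.

- If $J$ works for $(n,\rho)$, then $J'=\alpha_k^{-1}(J)$ works for $(nk,\rho')$, since $\rho'(J')=\rho(Je_k)=S$.
- If $J'$ works for $(nk,\rho')$, then $J=\alpha_k(J'\cap D_k)$ works for $(n,\rho)$, since $\rho(J)=\rho'(J'1_k)=S$.

In both cases (4) is inherited, because $[nk,x]=[n,\alpha_k(x)]$ and $\rho'(x)=\rho(\alpha_k(x))$ for $x\in D_k$. This proves the claim.

Now suppose $n=m$. By $(\star)$, the elements $x,y$ in (4) satisfy $\pi(x)=\pi(y)$. So $\rho=\pi$ on $J$. Choose $u\in J$ with $\rho(u)=1$. For every $x\in X$,
$$\rho(x)=\rho(xu)=\pi(xu)=\pi(x).$$

**Step 4.** *For every point $(m,\pi)$ there is a cocone into $S^0$ with $\varphi_m=\pi$.*

Let $\varphi_n=\rho$ if $(n,\rho)$ lies in the component of $(m,\pi)$. If the component has no point over $n$, let $\varphi_n=0$. This is well defined by Step 3.

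Fix $n$ and $k$. If $\varphi_{nk}(1_k)=1$ or $\varphi_n(e_k)=1$, then Steps 1–3 show that $(nk,\varphi_{nk})$ and $(n,\varphi_n)$ are points joined by a $k$-edge. Otherwise both of these elements are zero, so $\varphi_{nk}$ and $\varphi_n\alpha_k$ both vanish on $D_k$. In either case $\varphi_{nk}=\varphi_n\alpha_k$ on $D_k$.

**Conclusion.** Let $\Phi$ consist of $\theta$ and the cocones from Step 4, for all nontrivial subdirectly irreducible quotients $S$ of $X$. The cocone $\theta$ gives (G1).

Suppose $\varphi_m(x)=\varphi_1(y)$ for all $\varphi\in\Phi$. Taking $\varphi=\theta$ gives $y=\alpha_m(x1_m)$. Hence $\varphi_m(x)=\varphi_m(x1_m)$ for all $\varphi\in\Phi$. By Birkhoff's theorem, the subdirectly irreducible quotients of $X/{\equiv_m}$ separate its elements. So Step 4 gives $x\equiv_m x1_m$. Since $x1_m\in D_m$, we get $x\in D_m$. This is (G2), and Lemma 2.1 applies. ∎

### 3.2. C\*-algebras

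We use the following standard facts [Di, §§2.10–2.11]. An irreducible representation restricts on an ideal to zero or to an irreducible representation. An irreducible representation of an ideal extends uniquely to the whole algebra. The kernel of an irreducible representation is prime. Recall also that ideals of ideals are ideals.

Fix a Hilbert space. A point over $m$ is now a pair $(m,\pi)$, where $\pi$ is a nonzero irreducible representation of $X$ on that space with $\pi(D_m)=0$. Join $(mk,\pi')$ and $(m,\pi)$ by a $k$-edge if $\pi'|_{D_k}=\pi\alpha_k\ne0$. The four steps become the following.

1. If $\pi(I_k)\ne0$, extend $\pi\alpha_k$ to a representation $\pi'$ of $X$. By (2) it vanishes on $D_k\cap D_{mk}$. By primeness it vanishes on $D_{mk}$.
2. Suppose $\pi'(D_k)\ne0$. Since $\ker\alpha_k\subseteq D_{mk}$, the restriction $\pi'|_{D_k}$ descends to $I_k$. Extend it to a representation $\pi$ of $X$. By (2) and primeness, $\pi(D_m)=0$.
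3. The claim in Step 3 holds with $\rho(J)\ne0$ in place of $\rho(J)=S$. The same ideals work, by primeness. For $n=m$, the representations $\rho$ and $\pi$ agree and are nonzero on $J$, so they are equal.
4. Each component defines a cocone as before. If $\varphi_{nk}(D_k)\ne0$ or $\varphi_n(I_k)\ne0$, there is a $k$-edge. Otherwise both sides of the cocone identity vanish.

There is no point over $1$, since $D_1=X$. If $x\notin D_m$, choose a point $(m,\pi)$ with $\pi(x)\ne0$. Its cocone has $\varphi_m(x)\ne0$ and $\varphi_1=0$. These cocones give (G2).

For (G1), let $\pi$ be any irreducible representation of $X$. Let $\psi_m$ be the extension of $\pi\alpha_m$ to $X$, or $0$ if $\pi\alpha_m=0$. Then $\psi_1=\pi$. The representations $\psi_{mk}|_{D_k}$ and $\psi_m\alpha_k$ are zero or irreducible, and they agree on $D_k\cap D_{mk}$. If they are nonzero there, they are equal. If they vanish there, then (2) and primeness give $\psi_{mk}(D_k)=0=\psi_m(I_k)$. So $\psi$ is a cocone. Irreducible representations separate points, and Lemma 2.1 applies. ∎

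### 3.3. Consequences

**Corollary 3.1.** *A unital partial action on an algebra $A$ is globalizable if and only if it is globalizable on the vector space $A$. It then has a globalization satisfying all polynomial identities of $A$. If $M$ is finite and $\dim A<\infty$, this globalization can be chosen finite-dimensional.*

*Proof.* The necessity of $(\star)$ used only linearity. The globalization we constructed is a product of quotients of $A$. In the finite case, (G1) and (G2) concern intersections of subspaces of finitely many finite-dimensional spaces, so finitely many cocones suffice. ∎

A monoid is *equidivisible* if $nk=n'k'$ implies that, after possibly exchanging the two sides, $n=n'c$ and $ck=k'$ for some $c$. Groups, free monoids and positive cones of totally ordered groups are examples.

**Corollary 3.2.** *If $M$ is left cancellative and equidivisible, every partial action as in Theorem A is globalizable.*

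*Proof.* The reduction $(nk,x)\to(n,\alpha_k(x))$ is reflexive and transitive. By equidivisibility and (1), of any two reducts of a pair, one reduces to the other. Hence equivalent pairs have a common reduct. So $[m,x]=[m,y]$ gives $m=lk=lk'$ with $\alpha_k(x)=\alpha_{k'}(y)$. Then $k=k'$, and $x\equiv_m y$ by (3), which also holds for C\*-algebras. ∎

**Example 3.3.** Cancellativity alone is not enough. Write $\mathbb N^2$ multiplicatively, with generators $a,b$. Let $x,y,u,v,w$ be the minimal idempotents of $K^5$. Put $D_a=D_b=Kx$ and $D_{a^2}=D_{ab}=Ky$, and let $D_m=0$ for all other $m\ne1$. Set
$$\alpha_a(x)=\alpha_{a^2}(y)=u,\qquad\alpha_b(x)=v,\qquad\alpha_{ab}(y)=w.$$
This is a unital partial action by isomorphisms. It is not globalizable, since
$$[a,v]=[ab,x]=[b,u]=[a^2b,y]=[a,w]\quad\text{but}\quad v-w\notin D_a.$$

## 4. Proof of Theorem B(1)

In a globalization, both sides of (KN) equal $xy\,\beta_{g^{-1}}(z)$. So (KN) is necessary. For the converse we linearize the rewriting argument of [KN].

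For a group, $[g,x]=[h,y]$ holds exactly when $\alpha_{h^{-1}g}(x)$ is defined and equals $y$. Thus each $A_g=\{[g,x]:x\in A\}$ is a copy of the algebra $A$. The intersection $A_g\cap A_h$ is an ideal in both copies, and they induce the same operations on it. Condition (KN) says that
$$(xy)z=x(yz)\qquad(x\in A_g,\ y\in A_g\cap A_h,\ z\in A_h).\tag{5}$$

Since $|G|\le3$, there is a set $\mathcal B\subseteq\bigcup_g A_g$ such that $\mathcal B\cap A_g\cap A_h$ is a basis of $A_g\cap A_h$ for all $g,h$, including $g=h$. To obtain it, choose a basis of $\bigcap_gA_g$ and extend it to a basis of each intersection of two distinct copies. Each $A_g$ contains at most two such intersections, so the union of their bases is linearly independent. Extend that union to a basis of $A_g$.

In the free algebra on $\mathcal B$, impose the following reductions. Whenever $x,y\in\mathcal B\cap A_g$, replace the word $xy$ by the basis expansion of their product in $A_g$. The result does not depend on $g$, and the reductions decrease length.

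The only ambiguities are words $xyz$ with $x,y\in A_g$ and $y,z\in A_h$. The products $xy$ and $yz$ expand in $\mathcal B\cap A_g\cap A_h$. So the two ways of reducing $xyz$ lead to the two sides of (5), and the ambiguity is resolvable. By Bergman's diamond lemma [B], the irreducible words form a basis of the quotient algebra $C$. In particular, $\mathcal B$ is linearly independent in $C$.

Let $\varphi_g(x)\in C$ be the expansion of $[g,x]$. This is a cocone of injective homomorphisms. If $\varphi_g(x)=\varphi_1(y)$, the common expansion involves only $\mathcal B\cap A_g\cap A_1$. Then $[g,x]\in A_1$, so $x\in D_g$. Lemma 2.1 applies. ∎

## 5. An undecidable problem about two bimodules

A *table* consists of finite sets $S_1\subseteq S_2\subseteq S_3$, an element $1\in S_1$, and a product
$$(S_1\times S_2)\cup(S_2\times S_1)\to S_3.$$
We require that $S_1S_1\subseteq S_2$, that $1s=s1=s$ for $s\in S_2$, and that $(ab)c=a(bc)$ for $a,b,c\in S_1$.

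A table is *realizable* if some injection of $S_3$ into a monoid preserves $1$ and all products. It is *weakly realizable* if some injection of $S_1$ into a monoid preserves $1$ and all equations $ab=c$ with $a,b,c\in S_1$.

**Lemma 5.1** (a variant of [E]). *Let $\mathcal T$ be a set of weakly realizable tables that contains all realizable tables. Then $\mathcal T$ is not recursively enumerable.*

*Proof.* By the Markov–Post theorem, there is a finitely presented monoid $\Gamma$ with undecidable word problem. The set of pairs of words $(u,v)$ with $u\ne v$ in $\Gamma$ is then not recursively enumerable.

Given $u,v$, let $Z$ consist of the empty word, the generators, and all factors of $u$, of $v$, and of the sides of the defining relations. List all tables with $S_3\subseteq\{1,\dots,|Z|^3\}$ that admit a map $f:Z\to S_1$ such that:

- $f$ sends the empty word to $1$, and $f(xy)=f(x)f(y)$ whenever $xy\in Z$;
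- $f$ agrees on the two sides of each defining relation;
- $f(u)\ne f(v)$.

This list is finite and computable.

If $u\ne v$ in $\Gamma$, let $S_1$ be the image of $Z$ in $\Gamma$, and put $S_2=S_1^2$ and $S_3=S_1^3$. A copy of this realizable table is on the list. Conversely, suppose a listed table is weakly realizable. Then $f$ induces a homomorphism from $\Gamma$ to a monoid that separates $u$ and $v$.

So $u\ne v$ in $\Gamma$ if and only if the list meets $\mathcal T$. ∎

Fix a table. Define four vector spaces:

- $P$ has basis $p_a$, for $a\in S_1$;
- $Q$ has basis $q$;
- $W$ has basis $s_{ij}$, for $i,j\in\{1,2\}$ and $s\in S_{2+j-i}$;
- $V\subseteq W$ is spanned by the $s_{ij}$ with $s\in S_1$.

Give $P$ and $Q$ the zero product. Let $P$ act on $W$, and $Q$ on $V$, by
$$p_a\,s_{2j}=(as)_{1j},\qquad s_{i1}\,p_a=(sa)_{i2},\qquad q\,s_{1j}=s_{2j},\qquad s_{i2}\,q=s_{i1}.\tag{6}$$
All other products of basis elements are zero. Then $W$ is a $P$-bimodule and $V$ is a $Q$-bimodule. The only nonzero triple products to check are $p_ab_{21}p_c=(abc)_{12}$ and $q\,s_{12}\,q=s_{21}$.

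For an algebra $F$ and an $F$-bimodule $H$, write $F\ltimes H$ for the algebra $F\oplus H$ with $H^2=0$.

**The model of a realizable table.** Suppose the table is realized in a monoid $\Gamma$. Let $F=M_2(K\Gamma)$, with matrix units $E_{ij}$, and let $H$ be a copy of $F$ regarded as a bimodule. The assignments
$$p_a\mapsto aE_{12}\in F,\qquad q\mapsto E_{21}\in F,\qquad s_{ij}\mapsto sE_{ij}\in H\tag{7}$$
embed $P$ and $Q$ as subalgebras of $F$ with $P\cap Q=0$. They embed $W$ in $H$, and they respect both bimodule structures.

**Lemma 5.2.** *Suppose a semigroup contains elements denoted $p_a$, $q$, $s_{ij}$ ($a,s\in S_1$), with the $s_{11}$ pairwise distinct. Suppose they satisfy all equations* (6) *that involve only these symbols. Then the table is weakly realizable.*

*Proof.* Put $\lambda_a=p_aq$ and $h=1_{11}$. If $ab=c$ with $a,b,c\in S_1$, then $\lambda_ab_{11}=p_ab_{21}=c_{11}$. Also
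$$h\lambda_a=a_{12}q=a_{11}=\lambda_ah.$$

For a word $w$ in the free monoid $S_1^*$, let $\lambda_w$ be the corresponding product of the $\lambda_a$, and put $f(w)=\lambda_wh$. Since $h$ commutes with every $\lambda_a$, we have $f(xwy)=\lambda_xf(w)\lambda_y$. So the kernel of $f$ is a congruence on $S_1^*$.

This congruence separates the letters, because $f(a)=a_{11}$. It identifies the letter $1$ with the empty word. It identifies the two-letter word $ab$ with the letter $c$ whenever $ab=c\in S_1$. So the quotient monoid is a weak realization. ∎

To prove each undecidability theorem, it now suffices to attach to every table, computably, a partial action such that
$$\text{table realizable}\ \Rightarrow\ \text{action globalizable}\ \Rightarrow\ \text{table weakly realizable}.\tag{8}$$

## 6. Proof of Theorem B(2)

We want to glue $P\ltimes W$ and $Q\ltimes V$ along $V$, but $V$ is not an ideal of $P\ltimes W$. Instead, we let $P$ act on a separate copy of $W$. We write the copy of each $v\in V$ as a sum of two elements that lie in two other algebras. Multiplying that sum by an auxiliary element then recovers $v$.

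### An auxiliary algebra

Let $F$ be an algebra with unitization $F^+=K\oplus F$, and let $H$ be an $F$-bimodule. Define four bimodules:

- $L=\{L(x,y):x,y\in H\}$ is the left module $H\oplus H$, with zero right action.
- $R=\{R(x,y):x,y\in H\}$ is the right module $H\oplus H$, with zero left action.
- $F^+\ell$ is the free left module on a symbol $\ell$, with zero right action.
- $rF^+$ is the free right module on a symbol $r$, with zero left action.

Let $T$ be their direct sum. Define a bilinear product $T\times T\to H$ by
$$L(x,y)\cdot rf=xf,\qquad f\ell\cdot R(x,y)=fx\qquad(f\in F^+),$$
with all other pairs of summands multiplying to zero. For $c,c'\in T$ and $f\in F$,
$$(fc)c'=f(cc'),\qquad c(c'f)=(cc')f,\qquad (cf)c'=0=c(fc').$$
So $B(F,H)=F\oplus T\oplus H$ is an associative graded algebra, with components in degrees $0,1,2$. Inclusions of pairs $(F,H)$ induce inclusions of these algebras.

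### Four algebras with ideal intersections

Fix a table, put $N=rQ^+\oplus Q^+\ell$, and form the vector space
$$U=P\oplus Q\oplus L(W,W)\oplus R(W,W)\oplus N\oplus V.$$
Define subspaces
$$\begin{aligned}
\Delta&=\{L(x,x)+R(y,y):x,y\in W\},\\
V'&=\{L(x,0)+R(y,0):x,y\in V\},\\
V''&=\{L(0,x)+R(0,y):x,y\in V\}.
\end{aligned}$$
They intersect pairwise in $0$, but $V''\subseteq\Delta\oplus V'$. Put
$$\begin{aligned}
A_1&=P\oplus\Delta,&\qquad A_2&=Q\oplus V'\oplus N\oplus V,\\
A_3&=V''\oplus N\oplus V,&\qquad A_4&=\Delta\oplus V'\oplus V.
\end{aligned}$$
Then $A_1$ and $A_4$ are subalgebras of $B(P,W)$, while $A_2$ and $A_3$ are subalgebras of $B(Q,V)$. We give them these products. Note that $A_3^2=A_4^2=0$.

A product of homogeneous elements of $A_i$ vanishes if an interior factor has degree $0$. It also vanishes if three factors have positive degree. Hence $A_i^5=0$.

The intersections in $U$ are
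$$\begin{gathered}
A_1\cap A_2=A_1\cap A_3=0,\qquad A_1\cap A_4=\Delta,\\
A_2\cap A_3=N\oplus V,\qquad A_2\cap A_4=V'\oplus V,\qquad A_3\cap A_4=V''\oplus V.
\end{gathered}$$
By the product formulas, $\Delta$ is a square-zero ideal of $A_1$, and $N\oplus V$ and $V'\oplus V$ are square-zero ideals of $A_2$. Thus, for $i\neq j$, the space $A_i\cap A_j$ is a square-zero ideal of both $A_i$ and $A_j$.

### The partial action

Choose distinct $g_1,\dots,g_4\in G$. Let $G$ act linearly on $U^G$ by $(\tau_gf)(h)=f(hg)$. Identify the algebra $A=A_1\times\dots\times A_4$ with the space of functions $f$ such that $f(g_i)\in A_i$ and $f$ vanishes elsewhere. Let $\alpha$ be the restriction of $\tau$ to $A$, so that $D_g=A\cap\tau_g^{-1}(A)$. It satisfies (1), and it is globalizable on the vector space $A$ by construction.

Explicitly, $D_g$ is the sum, over the pairs $(i,j)$ with $g_jg=g_i$, of the copy of $A_i\cap A_j$ in the $i$-th factor. The map $\alpha_g$ moves this copy identically to the $j$-th factor. So $\alpha$ is an ideal partial action on the algebra $A$.

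For $g\ne1$, both sides of (KN) vanish, because every nonzero intersection involves $A_3$ or $A_4$. By [KN, Theorem 6.1], $\alpha$ is therefore globalizable on the multiplicative semigroup $A$. It remains to prove (8).

*Suppose the table is realizable.* By (7), $U$ embeds linearly in $B=B(F,H)$ so that every $A_i$ is a subalgebra. The translation action on the algebra $B^G$ is then a globalization.

*Suppose $\beta$ is a globalization on an algebra $Y$.* Restricting $\beta_{g_i}$ to the $i$-th factor gives an injective homomorphism $A_i\to Y$. These four maps agree on the pairwise intersections, because $\beta_{g_i}=\beta_{g_j}\beta_{g_j^{-1}g_i}$. We may therefore use the same symbol for an element of $\bigcup_i A_i$ and its image in $Y$.

For $v\in V$ we have
$$\begin{aligned}
L(v,v)&=L(v,0)+L(0,v)&&\text{in }A_4,\\
L(v,0)\,r&=v&&\text{in }A_2,\\
L(0,v)\,r&=0&&\text{in }A_3.
\end{aligned}$$
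Hence $L(v,v)\,r=v$ in $Y$. Symmetrically, $\ell\,R(v,v)=v$ in $Y$.

Suppose $p_av=v'$ in $W$, with $v,v'\in V$. Then $p_aL(v,v)=L(v',v')$ in $A_1$. Multiplying on the right by $r$ gives $p_av=v'$ in $Y$. Symmetrically, $vp_a=v'$ in $W$ implies $vp_a=v'$ in $Y$. The equations (6) for $q$ hold in $A_2$, and $V\subseteq A_2$ embeds in $Y$. By Lemma 5.2, the table is weakly realizable.

This proves (8), and Lemma 5.1 completes the proof. ∎

## 7. Proof of Theorem C

We may assume that $t$ has no left inverse. Indeed, suppose $ut=1$. Then $u$ is not a unit, so it has no left inverse. Also $u^4\ne u^2$, since otherwise multiplying on the right by $t^2$ gives $u^2=1$. So we may replace $t$ by $u$.

### An $M$-set

Let $\Omega$ be the quotient of the free $M$-set $M\omega_1\sqcup M\omega_2$ by the equivalence relation generated by the pairs $(nt\omega_1,nt^2\omega_2)$, for $n\in M$. Put $\omega_0=t\omega_1=t^2\omega_2\in\Omega$. Call $\omega\in\Omega$ *live* if $\omega_0\in M\omega$, and *dead* otherwise. The $\omega_i$ are live, and every translate of a dead element is dead.

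**(a)** *If $i\in\{1,2\}$ and $m\omega_i=\omega_0$, then $m$ has no left inverse.*

The class $\omega_0$ has more than one member, so each member occurs in a generating pair. Thus $m\in Mt$.

**(b)** *If $i\ne j$, no $m\in M$ sends $\omega_i$ and $\omega_j$ to the same live element.*

Otherwise some $m$ sends both to $\omega_0$. Apply the $M$-map $\Omega\to M$ given by $\omega_i\mapsto t^{2-i}$. We obtain $mt^c=mt^d=t^2$ for some $0\le c<d\le2$. Then $t^{2+d-c}=t^2$, which implies $t^4=t^2$.

In particular, $\omega_0,\omega_1,\omega_2$ are distinct.

### The partial action

Given a table, put
$$A=A_0\times A_1\times A_2,\qquad A_0=W,\quad A_1=P\ltimes W,\quad A_2=Q\ltimes V,$$
where $A_0$ has zero product. Consider the square-zero ideals $J_0=A_0$, $J_1=W\subseteq A_1$ and $J_2=V\subseteq A_2$. Let $\epsilon_i:J_i\to A_0$ be the natural injections.

Let $\alpha_1=\mathrm{id}$. For $m\ne1$, define $\alpha_m$ on each factor by the following rule, and extend linearly.

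| Condition | $D_m\cap A_i$ | $\alpha_m$ there |
|---|---|---|
| $m\omega_i$ is dead | $A_i$ | $0$ |
| $m\omega_i=\omega_0$ | $J_i$ | $\epsilon_i$ |
| otherwise | $0$ | $0$ |

The domains are ideals. The images lie in $A_0$, which annihilates $A$, so they are ideals too. Each $\alpha_m$ with $m\neq1$ is a homomorphism, because $\alpha_m(D_m^2)=0=A_0^2$.

We check (1). The domains are spanned by basis elements, and each $\alpha_k$ sends basis elements to basis elements or to zero. By (b), distinct basis elements never have the same nonzero image. So it suffices to check (1) for a basis element $x\in D_k\cap A_i$, with $m,k\ne1$.

- If $k\omega_i$ is dead, then so is $mk\omega_i$, and hence $mk\ne1$. Both $\alpha_m\alpha_k(x)$ and $\alpha_{mk}(x)$ are defined and zero.
- If $k\omega_i=\omega_0$ and $mk\ne1$, then $mk\omega_i=m\omega_0$. So the same row of the rule governs both expressions. They are both zero, both $\epsilon_i(x)$, or both undefined.
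- If $k\omega_i=\omega_0$ and $mk=1$, then $i=0$ by (a), and $m\omega_0=\omega_0$. Both expressions equal $x$.

Thus $\alpha$ is an ideal partial action on $A$. The basis elements and $0$ form a finite semigroup $X$, and $\alpha$ restricts to an ideal partial action on $X$. A globalization for $A$, regarded as a multiplicative semigroup, is a globalization for $X$. The next two paragraphs therefore prove (8) for both $A$ and $X$.

*Suppose the action on $X$ has a globalization $\beta$.* The maps $\beta_t$ on $X\cap J_1$ and $\beta_{t^2}$ on $X\cap J_2$ send each $s_{ij}$ to its copy in $A_0$. So the elements $\beta_t(p_a)$, $\beta_{t^2}(q)$ and $s_{ij}\in A_0$ satisfy the hypotheses of Lemma 5.2. The table is weakly realizable.

*Suppose the table is realizable.* By (7), each $A_i$ embeds in $E=F\ltimes H$. For each live $\omega$, define $\varphi^\omega_m:A\to E$ to be this embedding on $A_i$ if $m\omega_i=\omega$, and zero on $A_i$ otherwise. By (b), it is nonzero on at most one factor, so it is a homomorphism.

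The family $\varphi^\omega$ is a cocone. To see this, let $k\ne1$ and $0\neq x\in D_k\cap A_i$. If $k\omega_i$ is dead, both sides of the cocone identity are zero. If $k\omega_i=\omega_0$, both sides equal the image of $x$ in $E$ when $m\omega_0=\omega$, and both are zero otherwise.

We need one more cocone. Let $\psi_1$ be the projection $A\to A_1\times A_2$, and let $\psi_m=0$ for $m\ne1$. For $k\ne1$ and $x\in D_k\cap A_i$, we have $\psi_m(\alpha_k(x))=0$. If $\psi_{mk}(x)\ne0$, then $mk=1$ and $i\ne0$. Then $k\omega_i$ is live, so $k\omega_i=\omega_0$ because $0\ne x\in D_k$. This contradicts (a). So $\psi$ is a cocone.

The maps $\varphi^{\omega_i}_1$ give (G1). For (G2), let $m\ne1$, and suppose that $x=x_0+x_1+x_2$ and $y$ satisfy its hypothesis. The cocone $\psi$ gives $y\in A_0$. If $m\omega_i$ is dead, then $x_i\in D_m$. If $\omega=m\omega_i$ is live, then in $E$ we have
$$x_i=\varphi^\omega_m(x)=\varphi^\omega_1(y).$$
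For $\omega\ne\omega_0$ this gives $x_i=0$. For $\omega=\omega_0$ it gives $x_i\in A_i\cap W=J_i$. In all cases $x_i\in D_m$, so $x\in D_m$. By Lemma 2.1, the action on $A$ is globalizable.

Lemma 5.1 completes the proof. ∎

**Corollary 7.1.** *If $M$ is a finite monoid as in Theorem C, some ideal partial action of $M$ on a finite semigroup has a globalization but no finite globalization.*

*Proof.* The actions that have a finite globalization form a recursively enumerable set. ∎

## 8. Proofs of Theorem D and Corollary E

*Proof of Theorem D.* Write $\mathbb N^2\subseteq\mathbb Z^2$ multiplicatively, with generators $a,b$. Given a table, give $V$ the zero product and put
$$A=V^+\times(P\ltimes W)^+\times(Q\ltimes V)^+.$$
Let $D_a=D_b$ be the first factor. Let $\alpha_a$ and $\alpha_b$ be its inclusions into the second and third factors, respectively. Put $D_m=0$ for all other $m\ne1$. For $m,k\ne1$, both $\alpha_k^{-1}(D_m)$ and $D_k\cap D_{mk}$ are zero, so (1) holds.

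Suppose the table is realizable. Then all three factors embed in $E^+$, where $E=F\ltimes H$. Place them at the positions $ab$, $b$ and $a$, respectively, in the algebra of functions $\mathbb Z^2\to E^+$. The translation $(\beta_mf)(h)=f(hm)$ moves position $h$ to $hm^{-1}$. For $1\ne m\in\mathbb N^2$, it moves one of our three positions to another only when $h=ab$ and $m\in\{a,b\}$. So $\beta$ is a globalization.

Conversely, let $\beta$ be any globalization. The map $\beta_b$ on the second factor and the map $\beta_a$ on the third both agree on $V$ with $\beta_{ab}$ on the first. The last map is injective, since its kernel lies in $D_{ab}=0$. So Lemma 5.2 applies. This proves (8), and Lemma 5.1 completes the proof. ∎

*Proof of Corollary E.* (1) In a cancellative monoid, $t^4=t^2$ implies $t^2=1$. So Theorem C applies unless $M$ is a group. For groups, use [KN, Theorem 6.1] and Theorem B. Condition (KN) is a finite check on a finite semigroup. On an algebra it is trilinear, so it can be checked on bases.

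(2) Suppose some non-unit $t$ has a one-sided inverse. Then $t^4=t^2$ would give $t^2=1$, so Theorem C applies. Otherwise the non-units form an ideal of $M$, or there are none. Take the actions of the group of units from Theorem B(2), and let each non-unit act as the zero map on all of $A$. This gives ideal partial actions of $M$. A globalization for $M$ restricts to one for the group of units. A globalization for the group of units extends to $M$ by zero maps. So globalizability is unchanged, and it is undecidable. ∎
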